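\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hyp}{\mathcal{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{Extending 0-Sum Hyperbolicity Preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blekherman, Lindberg and Shu studied diagonal linear maps that preserve real rootedness for polynomials whose roots sum to zero. They proved that such a map extends to a full hyperbolicity preserver when the target degree is at most 4, and that this fails from degree 5 on. We give a short proof of their theorem. The extension is found by choosing a constant of integration, and the counterexample is a composition of ordinary and polar derivatives. These replace a homotopy argument and a computer calculation. By a separate argument, we also prove their conjectured characterization of these maps in every degree.
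\end{abstract}

\maketitle

\section{Introduction}

A real form $p$ in $n$ variables is \emph{symmetric hyperbolic} if it is invariant under permutations of the variables, $p(\vec{1}) \neq 0$, and $p(t\vec{1}-x)$ is real rooted in $t$ for each $x \in \R^n$. Blekherman, Lindberg and Shu \cite{BLS} investigated this property for \emph{hook-shaped} forms $\sum_i a_i e_1^{d-i}e_i$, where the $e_i$ are the elementary symmetric polynomials. They turned it into a question about linear maps acting on univariate polynomials whose roots sum to zero.

Without the restriction on the sum, the diagonal maps that preserve real rootedness are described by the theorem of P\'olya and Schur \cite{PS}. The main theorem of \cite{BLS} says that the restriction produces no new maps in degree at most 4, and that it does produce new ones in higher degree.

The proof in \cite{BLS} is the only earlier one that we know. In degree 4, it uses interlacing to define a map between two simplices of roots, proves by estimates that this map is continuous at a singular vertex, and obtains surjectivity from a homotopy argument. In degree 5, it relies on a sum of squares decomposition checked by computer.

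We keep the reduction to the P\'olya--Schur theorem from \cite{BLS}, reproving it in a few lines, and replace both of these arguments. The first becomes an application of the intermediate value theorem to one antiderivative. The second becomes Rolle's theorem and the discriminant of a quadratic.

\subsection{Main Results in Detail}

Write $\R[t]_n$ for the real polynomials of degree at most $n$, and $\R[t]_{n,0}$ for those with no $t^{n-1}$ term. The zero polynomial counts as real rooted, so the real rooted members of $\R[t]_{n,0}$ form a closed set $\hyp_{n,0}$. Roots are counted with multiplicity. Real numbers have the \emph{same sign} if they are all nonnegative or all nonpositive. A polynomial is \emph{one-signed} if it is zero, or if its roots are real and have the same sign.

\begin{definition}
Let $d \le n$. A linear map $\R[t]_n \to \R[t]_d$ or $\R[t]_{n,0} \to \R[t]_{d,0}$ is \emph{diagonal} if it sends each monomial $t^{n-k}$ in its domain to a multiple $\gamma_k t^{d-k}$ when $k \le d$, and to $0$ when $k > d$. A map that takes real rooted polynomials to real rooted polynomials is a \emph{hyperbolicity preserver} in the first case, and a \emph{0-sum hyperbolicity preserver} in the second. A diagonal map on $\R[t]_{n,0}$ is \emph{extendable} if it is the restriction of a diagonal hyperbolicity preserver $\R[t]_n \to \R[t]_d$.
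\end{definition}

For $d \le 1$ the range is spanned by one monomial and there is nothing to prove, so we assume $2 \le d \le n$. Diagonal maps will be tested on the polynomial
\[
g_0(t) = (t-1)^{n-1}(t+n-1) = \sum_{k=0}^n (-1)^k (1-k)\binom{n}{k} t^{n-k}.
\]

\begin{definition}
A polynomial $g \in \R[t]_{d,0}$ of degree $d$ satisfies the \emph{sign condition} if it is real rooted and $d-1$ of its roots have the same sign. One of smaller degree satisfies the sign condition if it is one-signed.
\end{definition}

The second clause is the limit of the first as roots escape to infinity. It covers the maps with $\gamma_0 = 0$, for which \cite{BLS} does not spell out the condition.

\begin{thm}[Theorem 1.8 of \cite{BLS}]\label{thm:main}
If $d \le 4$, the following are equivalent for a diagonal map $T : \R[t]_{n,0} \to \R[t]_{d,0}$.
\begin{enumerate}
\item[(i)] $T$ is a 0-sum hyperbolicity preserver.
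\item[(ii)] $T(g_0)$ satisfies the sign condition.
\item[(iii)] $T$ is extendable.
\end{enumerate}
For all $n \ge d \ge 5$, some diagonal 0-sum hyperbolicity preserver $\R[t]_{n,0} \to \R[t]_{d,0}$ is not extendable.
\end{thm}

The whole proof is in Section~\ref{sec:main}. In Section~\ref{sec:all} we go further and prove Conjecture 2.1 of \cite{BLS}.

\begin{thm}\label{thm:all}
Conditions \textup{(i)} and \textup{(ii)} are equivalent for all $n \ge d \ge 2$.
\end{thm}

By the correspondence in \cite[Theorem 1.6]{BLS}, this decides whether a hook-shaped form of any degree is symmetric hyperbolic from its restriction to one line. In that correspondence, $p(\vec{1}) \neq 0$ means $\gamma_0 \neq 0$. The nonextendable map in Section~\ref{sec:main} has $\gamma_0 = 0$, which the definitions allow. Theorem~\ref{thm:all} also gives examples with $\gamma_0 = 1$.

\begin{cor}\label{cor:example}
For $n \ge d \ge 5$, the diagonal map with $T(g_0) = (t-1)^2(t-2)^{d-3}(t+2d-4)$ is a 0-sum hyperbolicity preserver and is not extendable.
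\end{cor}

For $d = 5$ this is the example that was verified by computer in \cite{BLS}.

\section{Conjectures and Open Problems}

Two further conjectures in \cite{BLS} concern a hook-shaped symmetric hyperbolic form $p$. Conjecture 2.2 there predicts that $(\partial_{\vec{1}}p)^2 - p\,\partial_{\vec{1}}^2p$ is a sum of squares, and Conjecture 2.3 relates extendability to weak SOS-hyperbolicity. Our arguments produce no sums of squares, and we do not settle either conjecture.

\section{Extendability of 0-Sum Hyperbolicity Preservers}\label{sec:main}

\subsection{Background on Hyperbolicity Preservers}

The only result that we quote is the bounded degree form of the P\'olya--Schur theorem \cite{PS,CC}, which is also the starting point of \cite{BLS}.

\begin{thm}\label{thm:PS}
For $0 \le d \le n$, a diagonal map $S : \R[t]_n \to \R[t]_d$ is a hyperbolicity preserver exactly when $S((t-1)^n)$ is one-signed.
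\end{thm}

As in \cite{BLS}, we use the polar derivative $D_m f = mf - tf'$ and the operator $\delta_m f = f - D_m f$. They multiply $t^{m-k}$ by $k$ and by $1-k$ respectively, so every diagonal map satisfies $TD_n = D_dT$ and $T\delta_n = \delta_dT$. Our proof rests on reading both operators as ordinary derivatives:
\begin{equation}\label{eq:derivative}
\left(\frac{f}{t^{m}}\right)' = -\frac{D_m f}{t^{m+1}},
\qquad
\left(\frac{f}{t^{m-1}}\right)' = \frac{\delta_m f}{t^{m}}.
\end{equation}
Comparing coefficients gives $\delta_n (t-1)^n = g_0$ and $D_n g_0 = -n(n-1)(t-1)^{n-2}$. A diagonal map $T : \R[t]_{n,0} \to \R[t]_{d,0}$ therefore restricts to a diagonal map $\R[t]_{n-2} \to \R[t]_{d-2}$ with
\begin{equation}\label{eq:restriction}
-n(n-1)\,T\big((t-1)^{n-2}\big) = D_d\, T(g_0).
\end{equation}

\subsection{The Sign Condition and a Criterion for Extendability}

The next two lemmas correspond to Lemmas 5.1 and 5.3 of \cite{BLS}. In both, $T : \R[t]_{n,0} \to \R[t]_{d,0}$ is diagonal and $g = T(g_0)$.

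\begin{lemma}\label{lem:sign}
If $T$ is a 0-sum hyperbolicity preserver, then $g$ satisfies the sign condition.
\end{lemma}

\begin{proof}
The polynomial $g$ is real rooted, and $D_d g$ is one-signed by \eqref{eq:restriction} and Theorem~\ref{thm:PS}. If $D_d g = 0$, then $g$ is a scalar multiple of $t^d$ and we are done. Otherwise, by \eqref{eq:derivative}, the derivative of $g/t^d$ has no zero on one of the half-lines $(0,\infty)$ and $(-\infty,0)$. So $g$ has at most one root on that half-line. If $\deg g < d$ it has none there, because the strictly monotone function $g/t^d$ tends to $0$ at infinity.
\end{proof}

\begin{lemma}\label{lem:criterion}
$T$ is extendable if and only if the equation $\delta_d f = g$ has a one-signed solution $f \in \R[t]_d$.
\end{lemma}

\begin{proof}
A diagonal extension $\hat{T}$ of $T$ is given by a choice of $\gamma_1$. For any choice, $f = \hat{T}((t-1)^n)$ satisfies $\delta_d f = \hat{T}(g_0) = g$. Varying $\gamma_1$ adds to $f$ an arbitrary scalar multiple of $t^{d-1}$, which spans the kernel of $\delta_d$. So every solution arises from an extension, and Theorem~\ref{thm:PS} gives the claim.
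\end{proof}

\subsection{A Calculus Proof of Extendability}

By \eqref{eq:derivative}, solving $\delta_d f = g$ means finding an antiderivative $f/t^{d-1}$ of $g/t^d$, and $\gamma_1$ plays the role of the constant of integration. It is classical that a real rooted cubic has a real rooted antiderivative, namely the one that vanishes at the middle root (see \cite{Kostov} for this circle of questions). The same choice works here.

\begin{lemma}\label{lem:integrate}
If $d \le 4$ and $g \in \R[t]_{d,0}$ satisfies the sign condition, then $\delta_d f = g$ has a one-signed solution.
\end{lemma}

\begin{proof}
There is always a solution with the same monomials as $g$. This settles the case where $g$ has at most one term. The operator $\delta_d$ commutes with $t \mapsto -t$, and $\delta_d(tf) = t\,\delta_{d-1}f$. After reflecting and cancelling powers of $t$, which may lower $d$, we may thus assume that $g(0) \neq 0$ and that the roots required to have the same sign are positive. If $\deg g = 1$, there is a solution of degree 1 and we are done.

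Otherwise let $m$ be the number of positive roots of $g$. Since $g$ has no $t^{d-1}$ term, either $\deg g = d$ and $m = d-1$, or $d = 4$ and $\deg g = m = 2$. In both cases every solution has $f(0) \neq 0$ and $\deg f \le m+1$. It suffices to find one with $m+1$ positive roots.

List the positive roots of $g$ in increasing order, with multiplicity. Let $b$ be the second, or the only one if $m = 1$. Choose the solution with $f(b) = 0$, and put $F = f/t^{d-1}$, so that $F' = g/t^d$. If $b$ has multiplicity $\mu$ as a root of $g$, then it has multiplicity $\mu+1$ as a root of $f$. Since $m \le 3$, the other $m-\mu$ positive roots of $g$ consist of at most one simple root $a < b$ and at most one simple root $c > b$.

If $a$ is present, then $F$ is strictly monotone on $(0,a]$ and on $[a,b]$, in opposite directions. As $F(b) = 0$ and $|F| \to \infty$ at $0$, the function $F$ has a zero in $(0,a)$. If $c$ is present, then $m = 3$, so $\deg f = d = 4$ and $|F| \to \infty$ at infinity. The same reasoning gives a zero in $(c,\infty)$. In total, $f$ has $(\mu+1)+(m-\mu) = m+1$ positive roots.
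\end{proof}

\subsection{A Nonextendable Map}

The operator $D_m$ preserves real rootedness on $\R[t]_m$ by Rolle's theorem, since it reverses the coefficients, differentiates, and reverses them again. Explicitly, $D_mP = t^{m-1}Q'(1/t)$ with $Q(s) = s^mP(1/s)$. On $\R[t]_{m,0}$ it lowers the degree bound by two rather than one, and our example exploits this extra drop.

\begin{lemma}\label{lem:example}
For $n \ge d \ge 5$, the diagonal map $T : \R[t]_{n,0} \to \R[t]_{d,0}$ given by
\[
T(P) = \frac{5!}{n!}\; t^{d-5}\, D_3 D_5 \big(P^{(n-5)}\big)
\]
is a 0-sum hyperbolicity preserver and is not extendable.
\end{lemma}

\begin{proof}
If $P \in \hyp_{n,0}$, then its derivative $P^{(n-5)}$ lies in $\hyp_{5,0}$. So $D_5P^{(n-5)}$ is a real rooted member of $\R[t]_3$, and hence $T(P)$ is real rooted.

The operator $D_3D_5$ multiplies $t^{5-k}$ by $k(k-2)$. Any diagonal extension of $T$ therefore sends $(t-1)^n$ to
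\[
t^{d-5}\,(ct^4 - 30t^2 + 40t - 15)
\]
for some $c \in \R$. If $c = 0$, the second factor is a quadratic with discriminant $-200$. If $c \neq 0$, its four roots are nonzero and sum to zero. In neither case is it one-signed, so Theorem~\ref{thm:PS} shows that $T$ is not extendable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:sign} shows that (i) implies (ii). For $d \le 4$, Lemmas~\ref{lem:criterion} and~\ref{lem:integrate} show that (ii) implies (iii). Restricting an extension shows that (iii) implies (i). The statement for $d \ge 5$ is Lemma~\ref{lem:example}.
\end{proof}

\section{0-Sum Hyperbolicity Preservers of Arbitrary Degree}\label{sec:all}

In this section we prove Theorem~\ref{thm:all} by deforming $T$ to the identity. We perturb a small factor of a real rooted polynomial subject to linear constraints. This technique comes from Riener's proof of the degree principle \cite{Riener}, and was developed in \cite{KKR,RS}. The closest argument that we know is in Br\"and\'en's work on operators preserving an interval \cite[Theorems 2.2 and 3.1]{Branden}. He treats a prescribed nonreal root as two real linear conditions, and combines such perturbations with a continuity argument. In our setting the perturbations have degree at most $d-2$. They keep the sum of the roots fixed, and Theorem~\ref{thm:PS} applies to them.

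\subsection{A Connected Family of Diagonal Maps}

Take $n = d$. For $y \in Y = (0,\infty)^{d-1}$, let $T_y$ be the diagonal map on $\R[t]_{d,0}$ that sends $g_0$ to
\[
g_y = (t + y_1 + \dots + y_{d-1})\prod_{i=1}^{d-1}(t-y_i).
\]
Every monomial of $\R[t]_{d,0}$ occurs in $g_0$, so $T_y$ exists, is unique, and depends continuously on $y$. Note that $T_{\vec{1}}$ is the identity. Fix $z \in \C \setminus \R$, and define the real linear map
\[
L_y : \R[t]_{d,0} \to \C, \qquad L_y(P) = (T_yP)(z).
\]

\begin{lemma}\label{lem:nonzero}
Let $P \in \hyp_{d,0}$ be nonzero. If $\deg P \le d-2$, or if $P$ has a root of multiplicity at least $d-1$, then $L_y(P) \neq 0$.
\end{lemma}

\begin{proof}
By Rolle's theorem applied to $g_y/t^d$, the nonzero polynomial $D_dg_y \in \R[t]_{d-2}$ has $d-2$ positive roots. So it is one-signed, and all $d-1$ of its coefficients are nonzero. By \eqref{eq:restriction} and Theorem~\ref{thm:PS}, the restriction of $T_y$ to $\R[t]_{d-2}$ is an injective hyperbolicity preserver. This proves the first case.

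In the second case, $P$ is a scalar multiple of $(t-s)^{d-1}(t+(d-1)s)$ for some $s \in \R$. Scaling all roots by $s$ multiplies the coefficient of $t^{d-k}$ by $s^k$, an operation that commutes with $T_y$. So $T_yP$ is a nonzero multiple of $(t+s\sum_i y_i)\prod_i(t-sy_i)$, which does not vanish at $z$.
\end{proof}

\begin{lemma}\label{lem:family}
Every $T_y$ is a 0-sum hyperbolicity preserver.
\end{lemma}

\begin{proof}
Let $Z$ be the set of $y \in Y$ such that $L_y(P) = 0$ for some nonzero $P \in \hyp_{d,0}$. Since $z$ was arbitrary, it suffices to show that $Z$ is empty. The members of $\hyp_{d,0}$ of norm 1 form a compact set, so $Z$ is closed in $Y$. Also $\vec{1} \notin Z$ and $Y$ is connected. It remains to show that $Z$ is open.

Let $y \in Z$, with $P$ as above. By Lemma~\ref{lem:nonzero}, $\deg P = d$. We first arrange that $P$ has at least three distinct roots. If it does not, the same lemma shows that $P = (t-a)^2(t-b)^2Q$ with $a \neq b$ and $\deg Q = d-4$. The real linear map $q \mapsto L_y(qQ)$ from $\R[t]_2$ to $\C$ vanishes at some $q \neq 0$, by counting dimensions. By Lemma~\ref{lem:nonzero}, $q$ is not real rooted, so we may assume that $q > 0$ on $\R$. For small $\epsilon > 0$, the monic quartic $(t-a)^2(t-b)^2 - \epsilon q$ is negative at $a$ and $b$ and positive at their midpoint. It thus has four distinct real roots, and we replace $P$ by $P - \epsilon qQ$.

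Now write $P = CR$, where $C$ is a cubic with distinct real roots and $\deg R = d-3$. Every $\ell \in \R[t]_1$ is real rooted, so by Lemma~\ref{lem:nonzero} the map $\ell \mapsto L_y(\ell R)$ from $\R[t]_1$ to $\C$ is injective, and hence invertible. For $y'$ near $y$, the equation
\[
L_{y'}(\ell R) = -L_{y'}(P)
\]
therefore has a solution $\ell \in \R[t]_1$, which tends to $0$ as $y' \to y$. When $y'$ is close enough to $y$, the cubic $C+\ell$ is real rooted. Then $P+\ell R = (C+\ell)R$ is a nonzero member of $\hyp_{d,0}$ on which $L_{y'}$ vanishes, so $y' \in Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Lemma~\ref{lem:sign}, we need only show that (ii) implies (i). A diagonal map $T$ is $(d/dt)^{n-d}$ followed by a diagonal map on $\R[t]_{d,0}$. Differentiation preserves real rootedness, and $g_0' = n(t-1)^{n-2}(t+n-2)$ is a multiple of the test polynomial of degree $n-1$. So we may assume that $n = d$.

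Let $g = T(g_0)$. After composing $T$ with $t \mapsto -t$ if necessary, the roots of $g$ required to have the same sign are nonnegative. Then $g$ is a limit of scalar multiples of polynomials $g_y$: let coordinates of $y$ tend to these roots, and, if $\deg g < d$, let the remaining coordinates tend to infinity. Hence $T$ is a limit of scalar multiples of maps $T_y$. Since $\hyp_{d,0}$ is closed, Lemma~\ref{lem:family} gives (i).
\end{proof}

\subsection{Nonextendable Maps with $\gamma_0 \neq 0$}

\begin{proof}[Proof of Corollary~\ref{cor:example}]
The polynomial $g = (t-1)^2(t-2)^{d-3}(t+2d-4)$ satisfies the sign condition, so $T$ is a 0-sum hyperbolicity preserver by Theorem~\ref{thm:all}. If $T$ were extendable, Lemma~\ref{lem:criterion} would give a one-signed $f$ with $\delta_d f = g$. Here $\deg f = d$ and $f(0) \neq 0$, so $F = f/t^{d-1}$ would have $d$ zeros on $(0,\infty)$ or on $(-\infty,0)$. Rolle's theorem excludes the second option, since $F' = g/t^d$ has only one negative zero.

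The function $F$ is strictly monotone on $(0,2]$ and on $[2,\infty)$. If $F(2) = 0$, then $2$ is its only positive zero, and has multiplicity $d-2$. Otherwise $F$ vanishes at no more than one point of $(0,2)$, with multiplicity at most 3, and at no more than one point of $(2,\infty)$, with multiplicity 1. In both cases $F$ has fewer than $d$ positive zeros, a contradiction.
\end{proof}

\end{document}
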